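\documentclass[11pt]{report}
\usepackage{amsmath,amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\G{{\mathbb G}}
\newcommand\cO{{\cal O}}
\newcommand\cF{{\cal F}}
\newcommand\cL{{\cal L}}
\newcommand\bM{{\bf M}}
\newcommand\un{\underline n}
\newcommand\ur{\underline r}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\End{\operatorname{End}}
\newcommand\Flag{\operatorname{Flag}}
\newcommand\gr{\operatorname{gr}}
\newcommand\qed{\hfill$\square$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\bf On the flatness of local models\\ for non-minuscule cocharacters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter{Introduction}

The local models of Rapoport and Zink \cite{RZ} describe the singularities of Shimura varieties of PEL-type with parahoric level structure in terms of linear algebra. For the general linear group over an unramified extension of $\Q_p$, G\"ortz \cite{G} proved that the local model is flat, that its special fibre is reduced, and that the irreducible components of the special fibre are normal with rational singularities. The cocharacter $\mu$ in his theorem is minuscule, so the generic fibre is a product of Grassmannians.

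Much has been added since. He \cite{He} showed that the whole special fibre is Cohen-Macaulay, and Peng \cite{Pe} studies the Gorenstein property. Local models have been constructed and analysed for general groups; see \cite{PZ,HR,FHLR,HSY}. When these works admit a non-minuscule $\mu$, the generic fibre is a Schubert variety in an affine Grassmannian.

The moduli problem of Rapoport and Zink has a more direct meaning for arbitrary $\mu$: one asks for compatible {\em flags} in the members of a lattice chain. The generic fibre is then the flag variety of $\mu$. G\"ortz asks about the singularities of such incidence schemes of flags in the introduction of \cite{G}. In this article we determine exactly for which $\mu$ the resulting local models are flat at every parahoric level.

Let $O$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $k$. Let $\un=(n_1,\dots,n_m)$ and $\ur=(r_1,\dots,r_s)$ be compositions of $n$ into positive parts. Take a periodic lattice chain in $K^n$ whose successive quotients have lengths $n_1,\dots,n_m$. The local model $\bM(\un,\ur)$ parametrizes a flag with graded pieces of ranks $r_1,\dots,r_s$ in each lattice, compatibly with the maps of the chain (section \ref{def}). Thus the $r_a$ are the multiplicities of the weights of $\mu$, and the standard local model of \cite{G} is the case $s=2$. A model is {\em topologically flat} if its generic fibre is dense.

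Call a composition {\em small} if it has at most two parts, or has three parts one of which is $1$.

\medskip
{\bf Main Theorem.} {\em
\begin{enumerate}
\item[i)] If $\ur$ or $\un$ is small, then $\bM(\un,\ur)$ is flat over $O$, and its special fibre is reduced and Cohen-Macaulay. The irreducible components of the special fibre are normal and Cohen-Macaulay. They are $F$-rational if $\operatorname{char}k>0$, and have rational singularities if $\operatorname{char}k=0$.
\item[ii)] If neither is small, and $(m,s)$ is not one of
$$(3,3),\ (3,4),\ (4,3),\ (3,5),\ (5,3),$$
then $\bM(\un,\ur)$ is not even topologically flat.
\item[iii)] For these five pairs, $\bM(\un,\ur)$ is topologically flat, and it is smooth over $O$ at the generic points of its special fibre.
\end{enumerate}}

\medskip
In particular the hypothesis on $\mu$ in G\"ortz's theorem can be replaced by the following optimal one (corollary \ref{general}).

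\medskip
{\bf Corollary.} {\em Let $\mu$ be any cocharacter of $\operatorname{Res}_{F/\Q_p}GL_n$, where $F/\Q_p$ is unramified. The local models of $\mu$ are flat for all periodic lattice chains if and only if each component of $\mu$ has at most two distinct weights, or has three of which one is simple. In that case they have all the properties in i).}

\medskip
The closure of the generic fibre in $\bM(\un,\ur)$ is a Mustafin degeneration in the sense of H\"abich \cite{Ha}. He and Zhang \cite{HZ} distinguish it from the scheme defined by the incidence conditions, which they call a linked flag scheme. For two lattices the closure is a degeneration of the diagonal of a flag variety, of the kind studied by Brion \cite{Br}. We use G\"ortz's theorem for $s=2$, and the case $m=2$ will be a formal consequence of it. The new positive cases are those with three parts. The pairs $(\un,\ur)$ in i) and iii) also occur in the classification of Magyar, Weyman and Zelevinsky \cite{MWZ}: they are the pairs for which $GL_n$ has finitely many orbits on the product of $\Flag_{\un}$, $\Flag_{\ur}$ and any Grassmannian. We do not use this.

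We outline the proof. The local model can be viewed as the collision of two parabolic structures, and this shows that the roles of $\un$ and $\ur$ can be exchanged. Part i) is thereby reduced to flags consisting of a line and a subspace containing it. Remembering only the lines gives a morphism to the local model of the Drinfeld case, and we prove:

\medskip
{\bf Theorem \ref{flat}.} {\em This morphism is flat with reduced fibres.}

\medskip
The local model itself is not a union of Schubert varieties modulo $\pi$. But the fibre over the most degenerate chain of lines is an intersection of affine Schubert varieties, so G\"ortz's method of Frobenius splitting applies to it. Two dimension estimates then give flatness. For ii) we find a subvariety of the special fibre which is fixed by a torus and is too large to lie in the flat closure. Part iii) rests on the work of Ringel and Schmidmeier \cite{RS} and of Kussin, Lenzing and Meltzer \cite{KLM} on invariant subspaces of nilpotent operators.

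Two points remain open. For the five pairs in iii), when neither composition is small, we have not excluded embedded components. So the classification is complete for topological flatness, while for flatness it leaves out these cases. None of them occurs at Iwahori level. Secondly, in the new cases in characteristic $p$ we prove $F$-rationality, hence pseudo-rationality \cite{Sm}, but we do not construct a rational resolution as \cite{G} does for $s=2$.

\chapter{Families with a Reduced or Split Fibre}

The two lemmas of this chapter carry information from one fibre to a neighbourhood of it.

\section{A Criterion for Flatness}

\begin{lem}\label{crit}
Let $f:Y\to T$ be a morphism of finite type of noetherian schemes, and let $y_0\in T$ be a regular point with algebraically closed residue field. Suppose that the fibre $Y_0$ over $y_0$ is reduced of dimension at most $e$, and that
$$\dim\cO_{Y,y}\ge\dim\cO_{T,y_0}+e$$
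for every closed point $y$ of $Y_0$. Then $f$ is flat along $Y_0$.
\end{lem}

{\em Proof.} Let $y$ be a smooth closed point of $Y_0$. Then $\widehat\cO_{Y,y}$ is a quotient of the domain $\widehat\cO_{T,y_0}[[z_1,\dots,z_e]]$, and by dimension it equals this ring. So $f$ is flat along a dense open subset of $Y_0$.

Let $\mathfrak m$ be the maximal ideal of $\cO_{T,y_0}$. The kernel of the surjection
$$\mathfrak m^j/\mathfrak m^{j+1}\otimes\cO_{Y_0}\longrightarrow\mathfrak m^j\cO_Y/\mathfrak m^{j+1}\cO_Y$$
is a subsheaf of a free $\cO_{Y_0}$-module and vanishes on a dense open subset. It is zero because $Y_0$ is reduced. Now apply the local criterion for flatness. \qed

\section{Frobenius Split Fibres}

Let $\operatorname{char}k=p>0$. A local ring of a $k$-scheme of finite type is {\em $F$-rational} if its parameter ideals are tightly closed. Such a ring is normal and Cohen-Macaulay, and in a Cohen-Macaulay ring it suffices to test one system of parameters \cite[\S4]{HH}. V\'elez \cite{V} proved that $F$-rationality is an open condition and is local for the smooth topology. He also proved that if $R$ is reduced, $c$ is a non-zero-divisor and $R[1/c]$ is $F$-rational, then a power of $c$ is a test element for parameter ideals.

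We also use the following theorem of Koll\'ar and Kov\'acs \cite[\S1]{KK}. If $Y\to T$ is a flat morphism of $k$-schemes of finite type with a Frobenius split fibre, then near that fibre the cohomology sheaves of the relative dualizing complex are flat over $T$ and commute with base change.

\begin{lem}\label{split}
Let $Y\to T$ be a flat morphism of $k$-schemes of finite type with fibres of pure dimension $e$. Let $T$ be smooth, let $x_1,\dots,x_c$ be regular parameters at $y_0\in T(k)$, and suppose that the fibre $Y_0$ over $y_0$ is Frobenius split. Put $x=x_1\cdots x_c$.

i) If $Y$ is Cohen-Macaulay where $x\ne0$, then $Y_0$ is Cohen-Macaulay.

ii) If $Y$ is $F$-rational where $x\ne0$, then $Y$ is $F$-rational along $Y_0$.
\end{lem}

{\em Proof.} i) The cohomology sheaves of the relative dualizing complex in degrees other than $-e$ vanish on the generic fibre. Being flat, they vanish near $Y_0$. The assertion follows by base change.

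ii) We adapt an argument of Fedder and Watanabe \cite{FW}. Let $R$ be the local ring of $Y$ at a closed point of $Y_0$. It is reduced, and Cohen-Macaulay by i). Complete the $x_i$ to a system of parameters by $z_1,\dots,z_e$, and let $u$ lie in the tight closure of the ideal $(x_i,z_j)$. For some $N$ and all powers $q$ of $p$ we have $x^Nu^q\in(x_i^q,z_j^q)$. For $q>N$ this gives
$$u^q\in(x_i^{q-N},z_j^q)\subseteq(x_i,z_j^q).$$
As $R/(x_i)$ is Frobenius split, $u\in(x_i,z_j)$. \qed

\chapter{The Affine Flag Variety}

\section{Schubert Varieties}

Choose vectors $e_j\in k((t))^n$, $j\in\Z$, such that $e_1,\dots,e_n$ is a basis and $e_{j+n}=t^{-1}e_j$. Let $\lambda_i$ be the $k[[t]]$-lattice spanned by the $e_j$ with $j\le i$. Fix $2\le r\le n-1$.

For a non-empty set $I=I+n\subseteq\Z$, let $\cF_I$ be the partial affine flag variety of periodic lattice chains $(L_i)_{i\in I}$ with $\bigwedge^nL_i=t^{-r}\bigwedge^n\lambda_i$. Let $P_I$ be the stabilizer of $(\lambda_i)_{i\in I}$ in $GL_n(k((t)))$. We omit the index $I$ when $I=\Z$, and write $B=P_\Z$. Schubert varieties are closures of $B$-orbits.

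\begin{prop}\label{schub}
i) Schubert varieties in $\cF_I$ are normal, and their Demazure resolutions are rational resolutions. In characteristic $p$ they are $F$-rational.

ii) A subscheme obtained from Schubert varieties by finitely many unions and scheme-theoretic intersections is reduced. In characteristic $p$ it is Frobenius split.
\end{prop}

This is known. For normality, rational resolutions and compatible splittings see \cite{G}, \cite{F} and \cite[\S\S8--9]{PR}; for $F$-rationality see \cite{Ca,FHLR}. In characteristic $0$, reducedness follows from characteristic $p$ by spreading out.

\begin{lem}\label{push}
Let $q:\cF\to\cF_I$ be the projection and let $W$ be a reduced finite union of Schubert varieties. Then $Rq_*\cO_W=\cO_{q(W)}$.
\end{lem}

{\em Proof.} If $W$ is irreducible, a suitable Demazure resolution of $W$ is an iterated $\PP^1$-bundle over one of $q(W)$, and the claim follows from proposition \ref{schub} i). A cell of $\cF_I$ lies in $q(W)$ exactly when the smallest cell above it lies in $W$. Hence $q(W_1\cap W_2)=q(W_1)\cap q(W_2)$, and all these schemes are reduced. The general case follows from the Mayer-Vietoris sequence, by induction on the dimension and the number of components. \qed

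\section{Two Unions of Schubert Varieties}

Define closed subschemes of $\cF_I$ by
\begin{align*}
\overline M_I&=\{\lambda_i\subseteq L_i\subseteq\lambda_{i+n}\text{ for all }i\in I\},\\
Z_I&=\{\lambda_{i+1}\subseteq L_i\subseteq\lambda_{i+n}\text{ for all }i\in I\}.
\end{align*}
The first is the special fibre of the standard local model of rank $r$. It is reduced \cite{G} and Cohen-Macaulay \cite{He}, of pure dimension $r(n-r)$.

The cells of $\cF$ are indexed by bijections $f:\Z\to\Z$ with $f(i+n)=f(i)+n$ and $\sum_{i=1}^n(f(i)-i)=rn$. The cell of $f$ contains the chain in which $e_{f(i)}$ generates $L_i/L_{i-1}$. It lies in $\overline M$ if and only if $i\le f(i)\le i+n$ for all $i$. The maximal such elements are the $f_J$, for $J\subset\{1,\dots,n\}$ of size $r$, where $f_J(i)=i+n$ for $i\in J$ and $f_J(i)=i$ for the other $i\in\{1,\dots,n\}$; see \cite{KR,G}. Put
$$e=(r-1)(n-r).$$

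\begin{prop}\label{fibre}
The scheme $Z_I$ is a scheme-theoretic intersection of Schubert varieties. The map $Z\to Z_I$ is surjective, and $\dim Z_I\le e$.
\end{prop}

{\em Proof.} The condition for a single $i$ defines a flag bundle over a Grassmannian. This is smooth, connected and $B$-stable, so it is a Schubert variety.

For surjectivity we insert lattices one at a time. Suppose $L_{j-1}$ and $L_i$ are consecutive lattices already given, with $i>j$. Then
$$L_{j-1}+\lambda_{j+1}\subseteq L_i\cap\lambda_{j+n}.$$
The left side contains $L_{j-1}$ with colength at most $1$, and the right side has colength at most $i-j$ in $L_i$. So $L_j$ can be chosen between them.

It remains to bound $\dim Z$. If the cell of $f$ lies in $Z$, then $f(i)>i$ for all $i$. Join $f$ to some $f_J$ by a chain of covering relations in the Bruhat order. Each step exchanges the values at two positions $i<j$, periodically. It creates at most one fixed point modulo $n$, since creating two would require the value at $j$ to be $i<j$ beforehand. As $f_J$ has $n-r$ fixed points modulo $n$, the cell of $f$ has dimension at most $r(n-r)-(n-r)=e$. \qed

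\section{A Stratification}\label{strat}

Let $\widetilde M\subset\cF$ be the smooth Schubert variety $\{\lambda_0\subseteq L_0\subseteq\lambda_n\}$. It is the bundle of complete flags $(L_i/L_0)_i$ in $L_n/L_0$ over a Grassmannian. Let $\widetilde M^J$ be the locus where
$$\{\,1\le i\le n:\ L_i+\lambda_n\ne L_{i-1}+\lambda_n\,\}=J.$$
These loci record the position of the subspace $\lambda_n/L_0$ relative to the flag, and they are the orbits of $GL(\lambda_0)$. Order the sets $J$ totally in such a way that each $\widetilde M^{\le J}=\bigcup_{J'\le J}\widetilde M^{J'}$ is closed. Give it the reduced structure, and define $\widetilde M^{<J}$ in the same way. Both are unions of Schubert varieties.

\begin{lem}\label{strata}
i) The ideal of $\widetilde M^{<J}$ in $\widetilde M^{\le J}$ is locally generated by one element.

ii) The reduced scheme $M^J=(\overline M\cap\widetilde M^J)_{\rm red}$ is irreducible of dimension $r(n-r)$.
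\end{lem}

{\em Proof.} i) On the bundle of bases of $L_n/L_0$ adapted to the flag, the subspace $\lambda_n/L_0$ defines a smooth morphism to a Grassmannian. The $\widetilde M^J$ correspond to its Schubert cells. A reduced union of Schubert varieties in a Grassmannian is defined by the Pl\"ucker coordinates which vanish on it. So a single Pl\"ucker coordinate generates the ideal.

ii) Put $V=\lambda_n/\lambda_0$ and $V_i=\lambda_i/\lambda_0$. For $0\le i\le n$ let
$$\Psi_i=(tL_i+\lambda_0)/\lambda_0,\qquad\Phi_i=(L_i\cap\lambda_n)/\lambda_0.$$
On $\widetilde M^J$ the $\Psi_i$ grow from $0$ to $L_0/\lambda_0$, with jumps at $J=\{j_1<\dots<j_r\}$. The $\Phi_i$ grow from $L_0/\lambda_0$ to $V$, with jumps at the complement $\{j'_1<\dots<j'_{n-r}\}$. Together they form a complete flag in $V$. This defines an equivariant fibration $\widetilde M^J\to\Flag(V)$. Its fibres are orbits of Iwahori subgroups, so they are irreducible.

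The set $M^J$ is the inverse image of the $B$-stable set where $\Psi_i\subseteq V_i\subseteq\Phi_i$ for all $i$. The cell of a permutation $v$ satisfies these conditions if and only if $v_a\le j_a$ for $a\le r$ and $v_{r+b}\ge j'_b$ for $b\le n-r$. By the tableau criterion this means that
$$v\le(j_1,\dots,j_r,j'_1,\dots,j'_{n-r})$$
in the Bruhat order. So the set is a Schubert variety, and $M^J$ is irreducible. It contains the cell of $f_J$, which has dimension $r(n-r)$. \qed

\chapter{The Local Model}

\section{Definition}\label{def}

Define lattices $\Lambda_i\subset K^n$ like the $\lambda_i$, with $\pi$ in place of $t$. Given $\un$, let $I=I+n$ be the set whose elements in $[0,n]$ are the partial sums of $\un$, including $0$. For an $O$-scheme $S$, a point of $\bM(\un,\ur)(S)$ is a family of flags of locally direct summands
$$0=F^0_i\subset F^1_i\subset\dots\subset F^s_i=\Lambda_i\otimes\cO_S\qquad(i\in I),$$
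with $F^a_i/F^{a-1}_i$ of rank $r_a$. We require that $\Lambda_i\to\Lambda_j$ maps $F^a_i$ into $F^a_j$ for $i<j$, and that $\pi:\Lambda_{i+n}\cong\Lambda_i$ identifies $F^a_{i+n}$ with $F^a_i$.

This is a projective $O$-scheme with generic fibre $\Flag_{\ur}$. A cyclic permutation of $\un$ does not change it up to isomorphism. Bars will denote special fibres. The identification $\Lambda_i\otimes k=\lambda_{i+n}/\lambda_i$ gives an action of $P_I$ on the special fibre. Every element of $P_I(k)$ acts through an automorphism of the chain $(\Lambda_i)_{i\in I}$ over $O$.

\section{Exchanging the Chain and the Flag}

\begin{prop}\label{dual}
There is an $O$-scheme which is a Zariski-locally trivial bundle over $\Flag_{\un}$ with fibre $\bM(\un,\ur)$, and also one over $\Flag_{\ur}$ with fibre $\bM(\ur,\un)$.
\end{prop}

{\em Proof.} Put $u=t-\pi$. For an $O$-algebra $R$, call an $R[t]$-submodule of $R[t,1/tu]^n$ a lattice if, for some $N$, it lies between $(tu)^NR[t]^n$ and $(tu)^{-N}R[t]^n$ with $R$-projective quotients. Consider arrays of lattices $(L^a_i)_{a,i\in\Z}$, increasing in both indices, such that
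$$L^0_0=R[t]^n,\qquad L^a_{i+m}=t^{-1}L^a_i,\qquad L^{a+s}_i=u^{-1}L^a_i,$$
and such that $L^a_i/L^a_{i-1}$ has rank $n_i$ and $L^a_i/L^{a-1}_i$ has rank $r_a$. (Here the lattices of a period are numbered consecutively.) These arrays form a projective $O$-scheme with an action of $GL_n$.

The row $(L^0_i)_i$ amounts to a flag of type $\un$ in $t^{-1}L^0_0/L^0_0=R^n$. This gives an equivariant morphism to $\Flag_{\un}$, which is therefore Zariski-locally trivial. Over the standard flag, putting $t=\pi$ identifies the modules $u^{-1}L^0_i/L^0_i$ with the members of the standard chain tensored with $R$. The remaining lattices of the array are equivalent to the compatible flags $(L^a_i/L^0_i)_a$. So the fibre is $\bM(\un,\ur)$.

The substitution $t\mapsto\pi-t$ exchanges $t$ and $u$ up to sign, and hence exchanges the two indices. \qed

\medskip
Consequently each property in the Main Theorem holds for $\bM(\un,\ur)$ if and only if it holds for $\bM(\ur,\un)$. It is therefore also unaffected by cyclic permutations of $\ur$. For a small $\ur$ with three parts we may thus assume $r_1=1$. We write
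$$D_I=\bM(\un,(1,n-1)),\qquad M_I=\bM(\un,(r,n-r)),\qquad X_I=\bM(\un,(1,r-1,n-r)).$$
Points of $X_I$ are written $(\ell_i\subset F_i)_i$. The generic fibre of $X_I$ has dimension $d=n-1+e$. As before we omit $I$ when $I=\Z$.

\section{The Drinfeld Case}\label{drin}

The scheme $D$ has semi-stable reduction \cite{G}. The $n$ components of $\overline D$ are the zero loci of the maps $x_i:\ell_i\to\ell_{i+1}$. They meet in the point $\ell^0$ given by $\ell_i=\lambda_{i+1}/\lambda_i$, and the $x_i$ are regular parameters there.

The image of $\ell^0$ in $\overline D_I$, again denoted by $\ell^0$, is the only $B$-fixed point. So it lies in every non-empty closed $B$-stable subset. We will use this as follows: {\em for a proper equivariant morphism to $D_I$, or to a component of $\overline D$, an open and $B$-invariant condition holds everywhere once it holds along the fibre over $\ell^0$.}

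Let $U_I\subseteq D$ be the open subset where $x_i$ is invertible whenever $i+1\notin I$. On $U_I$ the lines with index outside $I$ are the images of the preceding lines. Hence $U_I\to D_I$ is an open immersion, and $U_I$ is the full inverse image of its image. It contains the point $\ell_i=\langle e_{i^+}\rangle$, where $i^+$ is the least element of $I$ greater than $i$. This point is $P_I$-conjugate to $\ell^0$ in $\overline D_I$. So the $P_I$-translates of $U_I$ cover $\overline D_I$. In particular $D_I$ has semi-stable reduction too.

Put $D'=\{x_{n-1}=0\}$, a smooth variety of dimension $n-1$. Let $D^\circ\subset D$ be the open subset where $x_0,\dots,x_{n-2}$ are invertible. Its special fibre is dense in $D'$. Over $D^\circ$ all lines are determined by $\ell_0$, and the compatibility of $\ell_{n-1}$ with $\ell_n$ is automatic because the composite over a period is $\pi$. Thus
\begin{equation}\label{open}
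X_I\times_{D_I}D^\circ\ \text{ is an open subscheme of the projective bundle }\PP(F_0)\to M_I.
\end{equation}
The fibre of $X_I\to D_I$ over $\ell^0$ is the scheme $Z_I$ of proposition \ref{fibre}.

\section{Flatness}

We begin at Iwahori level, over $D'$. Let $X'=X\times_DD'$. Let $X^{\le J}$ and $X^{<J}$ be the inverse images of $\widetilde M^{\le J}$ and $\widetilde M^{<J}$ in $X'$.

\begin{prop}\label{partial}
The schemes $X^{\le J}$ are flat over $D'$. In particular so is $X'$.
\end{prop}

{\em Proof.} On $M^J$ the kernels $K_i=\ker(F_i\to F_n)$, $0\le i\le n-1$, are vector bundles. Let $k_i$ be their ranks; we have $k_0=r$. Over $D'$ the map $\ell_{n-1}\to\ell_n$ vanishes. So the points of $X'$ above $M^J$ are the families of lines $\ell_i\subseteq K_i$ for which the maps
$$\ell_{i-1}\longrightarrow K_i/\ell_i\qquad(1\le i\le n-1)$$
vanish. These are locally $\sum_{i\ge1}(k_i-1)$ equations in the bundle $\prod_{i\ge0}\PP(K_i)$ over $M^J$. By lemma \ref{strata} ii), every component of this locus has dimension at least $r(n-r)+r-1=d$.

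Thus $X^{\le J}$ has dimension at least $d=\dim D'+e$ at each closed point. Its fibre over $\ell^0$ is $Z\cap\widetilde M^{\le J}$, which is reduced of dimension at most $e$ by propositions \ref{schub} and \ref{fibre}. Lemma \ref{crit} gives flatness along this fibre, and hence everywhere. \qed

\begin{thm}\label{flat}
For every $I$, the morphism $X_I\to D_I$ is flat with geometrically reduced fibres. Hence $X_I$ is flat over $O$ and its special fibre is reduced.
\end{thm}

{\em Proof.} By G\"ortz's theorem $M$ is flat over $O$. By (\ref{open}), so is the part of $X$ over $D^\circ$. Its special fibre is dense in $X'$ by proposition \ref{partial}. Therefore $Z\subseteq X'$ lies in the closure of the generic fibre of $X$.

Since $Z\to Z_I$ is surjective, $Z_I$ lies in the closure of the generic fibre of $X_I$. So the local rings of $X_I$ at closed points of $Z_I$ have dimension at least $d+1=\dim\cO_{D_I,\ell^0}+e$. The scheme $Z_I$ is reduced of dimension at most $e$. By lemma \ref{crit}, $X_I\to D_I$ is flat along $Z_I$. For a flat morphism, geometric reducedness of the fibres is an open condition, so both properties hold everywhere. The last sentence follows because $D_I$ is flat over $O$ with reduced special fibre. \qed

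\section{The Singularities}

The scheme $X^{\le J}$ is flat over $D'$. Over $D^\circ$ it is open in a projective bundle over the reduced scheme $\overline M\cap\widetilde M^{\le J}$. So it is reduced. Let $Y_J$ be the closure of the part of $X'$ lying over $D^\circ$ and over $M^J$. By lemma \ref{strata} ii), the components of $X^{\le J}$ are the non-empty $Y_{J'}$ with $J'\le J$.

\begin{lem}\label{comp}
The variety $Y_J$ is flat over $D'$, and its fibre over $\ell^0$ is a reduced union of Schubert varieties.
\end{lem}

{\em Proof.} Let $\mathcal J$ be the ideal of $X^{<J}$ in $X^{\le J}$. Both schemes are reduced, so the annihilator of $\mathcal J$ is the ideal of $Y_J$. By lemma \ref{strata} i), $\mathcal J$ is locally cyclic. It is therefore locally isomorphic to $\cO_{Y_J}$.

Both schemes are flat over $D'$. Hence $\mathcal J$ is flat, and its restriction to the fibre over $\ell^0$ is an ideal of the reduced scheme $Z\cap\widetilde M^{\le J}$. Locally, then, the fibre of $Y_J$ is defined by the annihilator of an element of a reduced ring, and so is reduced. It is also $B$-stable. \qed

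\begin{thm}\label{sing}
The special fibre $\overline X_I$ is Cohen-Macaulay. Its irreducible components are $F$-rational if $\operatorname{char}k>0$, and have rational singularities if $\operatorname{char}k=0$. In particular they are normal and Cohen-Macaulay.
\end{thm}

{\em Proof.} Assume first that $\operatorname{char}k>0$. Apply lemma \ref{split} i) to $X_I\times_{D_I}D'\to D'$, with the parameters $x_0,\dots,x_{n-2}$ at $\ell^0$. The fibre $Z_I$ is Frobenius split, and the part over $D^\circ$ is Cohen-Macaulay by (\ref{open}). So $Z_I$ is Cohen-Macaulay. Then all fibres of the flat morphism $X_I\to D_I$ are Cohen-Macaulay, and so is $\overline X_I$.

Let $Y$ be a component of $\overline X_I$. It is $P_I$-stable, so it meets the inverse image of $U_I$, and it suffices to prove $F$-rationality there. The proper map $X\to X_I$ is an isomorphism on generic fibres and $X_I$ is flat. So the map is surjective, and $Y$ is the image of a component of $\overline X$ which meets the inverse image of $U_I$. By theorem \ref{flat} this component dominates a component $\{x_j=0\}$ of $\overline D$, and necessarily $j+1\in I$. After a shift of all indices we may assume that $j=n-1$. The component is then some $Y_J$.

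Let $Y^+$ be the image of $Y_J$ under $q:D'\times\overline M\to D'\times\overline M_I$. Over $U_I$ it coincides with $Y$. Let $W$ be the fibre of $Y_J$ over $\ell^0$. By lemmas \ref{comp} and \ref{push} and base change,
$$Rq_*\cO_{Y_J}\otimes^{\bf L}_{\cO_{D'}}k(\ell^0)=Rq_*\cO_W=\cO_{q(W)}.$$
Hence, near the fibre over $\ell^0$, the complex $Rq_*\cO_{Y_J}$ is a sheaf which is flat over $D'$. By Nakayama's lemma it is a quotient of the structure sheaf of $D'\times\overline M_I$, so it equals $\cO_{Y^+}$. Thus $Y^+$ is flat over $D'$, with Frobenius split fibre $q(W)$.

Over $D^\circ$, the variety $Y^+$ is open in $\PP(F_0)$ over the closure of the image of $M^J$ in $\overline M_I$. This closure is a Schubert variety, so $Y^+$ is $F$-rational there. By lemma \ref{split} ii), $Y^+$ is $F$-rational along the fibre over $\ell^0$, and hence everywhere.

Now let $\operatorname{char}k=0$. The special fibre is the base change of a projective $\Z$-scheme, obtained by putting $\pi=0$ in the maps of the chain. Its geometric fibres in characteristic $p$ are the special fibres just treated. By constructibility $\overline X_I$ is Cohen-Macaulay. Each of its components spreads out to a family whose reductions are components in characteristic $p$, for almost all $p$. So it is of $F$-rational type, and has rational singularities by Smith's theorem \cite{Sm}. \qed

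\section{Local Models Which Are Not Flat}

\begin{lem}\label{fixed}
Let $Y$ be an integral flat projective $O$-scheme of relative dimension $d$. Suppose that $\G_m$ acts non-trivially on $Y$, with a linearized very ample line bundle $\cL$. Then the fixed locus in $\overline Y$ has dimension less than $d$.
\end{lem}

{\em Proof.} Suppose $C\subseteq\overline Y$ is a pointwise fixed subvariety of dimension $d$. For large $N$ the map $H^0(Y,\cL^N)\to H^0(C,\cL^N)$ is surjective, and its target has a single weight. So one weight space of $H^0(Y_K,\cL^N)$ has dimension at least $cN^d$, with $c>0$ independent of $N$.

Choose non-zero sections $\sigma,\tau$ of $\cL$ on $Y_K$ of different weights. Multiplication by $\sigma^j\tau^{N-j}$, $0\le j\le N$, embeds this space into $N+1$ different weight spaces of $H^0(Y_K,\cL^{2N})$. This contradicts $\dim H^0(Y_K,\cL^{2N})=O(N^d)$. \qed

\begin{prop}\label{examples}
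The models $\bM((1^4),(1^4))$ and $\bM((1^6),(2,2,2))$ are not topologically flat.
\end{prop}

{\em Proof.} Put $h=n/2$. For $0\le a<s$ and $0\le i<n$, define $\delta(a,i)$ by the following tables, with rows indexed by $a$:
$$
n=4:\ \begin{pmatrix}0&0&0&1\\0&0&1&2\\0&1&2&2\\1&2&2&2\end{pmatrix},
\qquad
n=6:\ \begin{pmatrix}0&0&0&0&1&2\\0&0&1&2&3&3\\1&2&3&3&3&3\end{pmatrix}.
$$
Extend $\delta$ by $\delta(a,i+n)=\delta(a+s,i)=\delta(a,i)+h$. One reads off that
\begin{equation}\label{sum}
\delta(a,i)+\delta(a,i+h)=i+an/s.
\end{equation}

Let $\Gamma=k[[t]]^h$. Choose complete flags $W^0,\dots,W^{s-1}$ in $t^{-1}\Gamma/\Gamma$, with $W^0$ the standard flag. For $(a,i)$ in the table, let $L^a_i\subseteq t^{-1}\Gamma$ be the inverse image of the member of $W^a$ of dimension $\delta(a,i)$. Extend by $L^a_{i+n}=L^{a+s}_i=t^{-1}L^a_i$. The rows and columns of the tables are increasing, and each column has only one entry different from $0$ and $h$. So the array $L$ is increasing in both indices, whatever the flags are.

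Take two such arrays $L$ and $L'$ and form $L^a_{i+h}\oplus L'^a_i$. Its row $a=0$ is the standard complete lattice chain. By (\ref{sum}) and the description in proposition \ref{dual}, it is a point of the special fibre. These points form a subvariety isomorphic to a product of $2(s-1)$ varieties of complete flags in $k^h$. Its dimension is $6$ for $n=4$ and $12$ for $n=6$, which is the dimension of the generic fibre.

This subvariety is fixed pointwise by the group $\G_m$ which scales $e_1,\dots,e_h$ and fixes $e_{h+1},\dots,e_n$. By lemma \ref{fixed} it is not contained in the closure of the generic fibre. \qed

\medskip
Write $\un\ge\un'$ if $\un'$ is obtained from a subsequence of $\un$ by decreasing some entries.

\begin{lem}\label{mono}
Let $\un\ge\un'$ and $\ur\ge\ur'$, where $\un'$ and $\ur'$ have the same sum. If $\bM(\un,\ur)$ is topologically flat, then so is $\bM(\un',\ur')$.
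\end{lem}

{\em Proof.} Topological flatness means that every $k$-point lifts to the valuation ring $O'$ of a finite extension of $K$. Decompose the chain as $\Lambda=\Lambda'\oplus\Lambda''$ along the standard basis, where $\Lambda'$ is the chain of type $\un'$ with some lattices repeated. Regard a $k$-point $y'$ of $\bM(\un',\ur')$ as a flag in $\Lambda'\otimes k$, with some steps repeated. Adding a coordinate flag in $\Lambda''\otimes k$ of the complementary type gives a point $y$ of $\bM(\un,\ur)$. Let $F^\bullet$ be a lift of $y$ to $O'$.

Let $P$ be a coordinate summand of rank one of $\Lambda''\otimes O'$, placed in step $a$ of the coordinate flag. In suitable bases, all maps in a period of $P$ are the identity except one, say from position $i$ to the next position $i^+$, which is $\pi$. Let $N$ be any periodic chain of finite free modules whose composites over a period equal $\pi$. Then
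$$\Hom(P,N)=N_{i^+},\qquad\Hom(N,P)=N_i^\vee,$$
compatibly with base change.

So the inclusion of $P\otimes k$ lifts to a map $P\to F^a$, and the projection onto $P\otimes k$ lifts to a map $(\Lambda\otimes O')/F^{a-1}\to P$. The composite is an automorphism of $P$. Hence $P$ splits off from the filtered chain. The complement projects isomorphically onto the standard complement of $P$, because it does so over $k$. Removing all such summands in turn, we obtain a lift of $y'$. \qed

\section{The Five Exceptional Pairs}

\begin{prop}\label{ade}
If $s=3$ and $3\le m\le5$, then $\bM(\un,\ur)$ is topologically flat, and smooth over $O$ at the generic points of its special fibre.
\end{prop}

{\em Proof.} Regard $\overline\Lambda=\bigoplus_{i\in I/n\Z}\Lambda_i\otimes k$ as a $\Z/m$-graded module over $k[z]/(z^m)$, where $z$ acts by the maps of the chain. It is projective and injective. A point of the special fibre gives a pair $E=(F^1\subseteq F^2)$ of graded modules. We call $E$ projective if $F^1$ and $F^2/F^1$ are.

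Let $\widetilde{\mathcal S}$ be the Frobenius category of pairs consisting of a finite-dimensional $\Z$-graded $k[z]/(z^m)$-module and a graded submodule. We use two results.
\begin{itemize}
\item Every ungraded pair admits a $\Z$-grading \cite[(0.4) and \S2]{RS}.
\item The stable category of $\widetilde{\mathcal S}$ is equivalent to $D^b(k\Delta)$ for a quiver $\Delta$ of type $D_4$, $E_6$, $E_8$ for $m=3,4,5$ respectively. Under this equivalence the shift of the grading by $m$ is $[\pm2]$ \cite[Theorem C and \S5]{KLM}.
\end{itemize}

A $\Z/m$-graded pair is a summand of the pair induced from its underlying ungraded pair. Moreover an indecomposable $\Z$-graded pair remains indecomposable when the grading is forgotten. So the first result shows that $E$ comes from some $\widetilde E\in\widetilde{\mathcal S}$. By the second,
\begin{equation}\label{ext}
\Ext^1(E,E)=\bigoplus_{j\text{ odd}}\Hom_{D^b(k\Delta)}(\widetilde E,\widetilde E[j]).
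\end{equation}
The same formula shows that indecomposable $\Z/m$-graded pairs have no self-extensions.

After shifting its summands by multiples of $m$, we may assume that $\widetilde E$ corresponds to $N\oplus N'[1]$ with $k\Delta$-modules $N$ and $N'$. The class of $\widetilde E$ in $K_0(k\Delta)$ depends only on the $\Z/m$-graded dimensions of $F^1$ and $F^2/F^1$. These are constant, so they are the dimensions of a projective pair. Hence $[N]=[N']$.

Suppose that $E$ is not projective. Then $N\ne0$, and positivity of the Euler form gives $\Hom(N,N')\ne0$. By (\ref{ext}), $\Ext^1(E,E)\ne0$. So $E=E_1\oplus E_2$, where $E_1$ and $E_2$ have a non-split extension $E'$. Scaling the cocycle gives a family over the affine line with special member $E$ and all other members $E'$, and $\dim\End E'<\dim\End E$. Since $\overline\Lambda$ is injective, the homomorphisms to $\overline\Lambda$ form a vector bundle over this line. So the embedding $F^2\subset\overline\Lambda$ extends over a neighbourhood of the origin. Thus our point is a limit of points with pair $E'$. By induction on $\dim\End E$, the points with projective pair are dense in the special fibre.

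At such a point the flag splits, so it is a translate of a coordinate flag under $P_I$, and it lifts to $O$. This proves topological flatness. The tangent space of the special fibre at this point is $\bigoplus_{a<b}\Hom(\gr^a,\gr^b)$. Its dimension is $\sum_{a<b}r_ar_b$, the dimension of the generic fibre. Hence the model is smooth over $O$ there. \qed

\section{The General Case}

{\em Proof of the Main Theorem.} i) By proposition \ref{dual} we may assume that $\ur$ is small. If $s\le2$, the assertions follow from \cite{G}, \cite{He} and proposition \ref{schub}. If $s=3$ we may assume $r_1=1$, and theorems \ref{flat} and \ref{sing} apply.

ii) Here $m,s\ge3$. If $m,s\ge4$, then $\un\ge(1^4)$ and $\ur\ge(1^4)$. Otherwise, after exchanging $\un$ and $\ur$ if necessary, $s=3$ and $m\ge6$. As $\ur$ is not small, $\ur\ge(2,2,2)$, and $\un\ge(1^6)$. In both cases apply proposition \ref{examples} and lemma \ref{mono}.

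iii) This follows from propositions \ref{ade} and \ref{dual}. \qed

\medskip
Finally let $F/\Q_p$ be finite and unramified, and let $\mu$ be a cocharacter of $\operatorname{Res}_{F/\Q_p}GL_n$. Let $E$ now denote the field of definition of its conjugacy class. Fix a periodic chain of $O_F$-lattices in $F^n$, of type $\un$.

The associated local model is the following $O_E$-scheme. An $S$-valued point consists of compatible filtrations of the modules $\Lambda\otimes_{\Z_p}\cO_S$ by $O_F\otimes\cO_S$-submodules, indexed by the weights of $\mu$. The graded pieces must be locally free over $\cO_S$, and must satisfy the determinant condition given by the corresponding weight spaces of $\mu$. For the weights $0$ and $1$ this is the model of \cite{RZ,G}. For an embedding $\varphi:F\to\overline\Q_p$, let $\ur_\varphi$ be the sequence of multiplicities of the weights of the component $\mu_\varphi$.

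\begin{cor}\label{general}
The following are equivalent:

a) The local model is flat for every periodic lattice chain.

b) The local model for a complete lattice chain is topologically flat.

c) Every $\ur_\varphi$ is small.

If they hold, then for every chain the special fibre is reduced and Cohen-Macaulay, and its geometric irreducible components are normal, Cohen-Macaulay and $F$-rational.
\end{cor}

{\em Proof.} Over $O=W(\overline{\mathbb F}_p)$ the algebra $O_F\otimes O$ splits, and the local model becomes $\prod_\varphi\bM(\un,\ur_\varphi)$. The properties in part i) of the Main Theorem pass to products over $O$, and $k$ is algebraically closed. So c) implies a) and the last assertion. Clearly a) implies b).

Suppose that some $\ur_\varphi$ is not small. Then $\ur_\varphi\ge(1^4)$ and $n\ge4$, or $\ur_\varphi\ge(2,2,2)$ and $n\ge6$. By proposition \ref{examples} and lemma \ref{mono}, $\bM((1^n),\ur_\varphi)$ has a $k$-point which does not lift. The other factors have non-empty special fibres, so the product is not topologically flat. \qed

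\end{document}
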